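\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Baire}{\omega^\omega}
\newcommand{\Cantor}{2^\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\MM}{\mathcal M}
\newcommand{\smz}{\mathsf{Smz}}
\newcommand{\ssmz}{\mathsf{Smz}^\sharp}
\DeclareMathOperator{\non}{\mathsf{non}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\cov}{\mathsf{cov}}
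\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title{Menger's conjecture for Polish and analytic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh proved that an $o$-bounded Polish group with a complete left-invariant metric is locally compact. Rosendal asked whether every $o$-bounded Polish group is locally compact.

We answer this question affirmatively by showing that every Polish group that is not locally compact contains a uniform copy of the Baire space.

We also prove that every $o$-bounded analytic group is $\sigma$-bounded. In fact, an analytic set $A$ in a Polish group is $\sigma$-bounded as soon as $AA^{-1}A$ is $o$-bounded, and two factors do not suffice. As an application we determine the uniformity number of strong measure zero in every uncountable analytic group.
\end{abstract}
\maketitle

\section{Introduction}

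In 1924 Menger introduced the covering property that bears his name and conjectured that it characterizes $\sigma$-compact metric spaces. Hurewicz~\cite{Hu} confirmed the conjecture for analytic spaces. For arbitrary spaces it is false, as Fremlin and Miller~\cite{FM} showed in ZFC.

The property has a counterpart in topological groups, due to Okunev (see~\cite{He,MST}). A group $H$ is \emph{$o$-bounded}, or \emph{Menger-bounded}, if for every sequence $\seq{U_n}$ of neighborhoods of the identity there are finite sets $F_n\subseteq H$ with $H=\bigcup_nF_nU_n$. The notion was meant to characterize the subgroups of $\sigma$-compact groups, that is, the \emph{$\sigma$-bounded} groups. Again there are counterexamples, and again one may hope that there are no definable ones. Hurewicz's theorem does not decide this, because $o$-boundedness involves only uniform covers.

The question has been open even for Polish groups, where $\sigma$-boundedness amounts to local compactness. Rosendal~\cite[Problem 3.3]{Ro} asked whether every $o$-bounded Polish group is locally compact. The answer is known for \emph{CLI} groups, those that admit a complete left-invariant metric. The first assertion below is due to Banakh and the second to Hru\v s\'ak, Wohofsky and Zindulka.

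\begin{thmn}[\cite{Ba1}; \cite{HWZ}, see also {\cite[Section 4]{HZ}}]
Let $\G$ be a CLI Polish group that is not locally compact. Then $\G$ is not $o$-bounded. Moreover, $\G$ contains a uniform copy of $\Baire$.
\end{thmn}

Further cases of the problem were settled by Banakh~\cite{Ba2} and by Rosendal~\cite{Ro}; the latter paper covers, among others, the Roelcke precompact groups. Analytic groups have been treated under commutativity assumptions; see~\cite{BZ} and the remark following Problem~6 in~\cite{MST}.

We remove all of these assumptions. Metric notions in a group refer to a left-invariant metric unless we say otherwise, and analytic groups are metrizable.

\begin{thm}\label{A}
Every Polish group $\G$ that is not locally compact contains a uniform copy of $\Baire$. The copy can be chosen totally bounded in a right-invariant metric if and only if $\G$ is not CLI.
\end{thm}

\begin{thm}\label{B}
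Let $A$ be an analytic set in a Polish group. If $AA^{-1}A$ is $o$-bounded, then $A$ is $\sigma$-bounded.
\end{thm}

Either theorem solves Rosendal's problem. The second one gives the analogue of Hurewicz's theorem for groups.

\begin{thm}\label{C}
An analytic group is $o$-bounded if and only if it is $\sigma$-bounded. In particular, a Polish group is $o$-bounded if and only if it is locally compact.
\end{thm}

The uniform copies in~\cite{HWZ} served to compute the least cardinality $\non\smz(\G)$ of a set in $\G$ that does not have strong measure zero. The resulting formula for CLI groups now holds in general.

\begin{thm}\label{D}
Let $H$ be an uncountable analytic group. Then $\non\smz(H)=\non\smz(\Cantor)$ if $H$ is $\sigma$-bounded, and $\non\smz(H)=\cov\MM$ otherwise.
\end{thm}

Two examples show that the statements cannot be improved in the obvious ways:
\begin{itemize}
\item In Theorem~\ref{B}, three factors cannot be replaced by two (Proposition~\ref{two}).
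\item Theorem~\ref{A} does not extend to $F_\sigma$ subgroups of $\Z^\omega$ that are not $\sigma$-bounded (Proposition~\ref{nocopy}).
\end{itemize}

Section~\ref{sec:review} collects elementary facts, and Section~\ref{sec:copy} contains the short proof of Theorem~\ref{A}. In Section~\ref{sec:relay} we introduce relays, which replace uniform copies in the analytic setting. Theorem~\ref{B} is proved in Section~\ref{sec:analytic}. Theorem~\ref{C} and the examples are in Section~\ref{sec:conseq}, and Theorem~\ref{D} is in Section~\ref{sec:non}. We close with two questions.

A set or sequence in a metric space is \emph{$r$-separated} if its members are at mutual distances at least $r$, and \emph{separated} if this holds for some $r>0$. Two sets are \emph{$r$ apart} if each point of one is at distance at least $r$ from each point of the other. The space $\Baire$ carries the least difference metric. A \emph{uniform copy} of $\Baire$ is the range of a uniformly continuous injection defined on $\Baire$ whose inverse is also uniformly continuous.

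\section{Boundedness in groups: review}\label{sec:review}

From now on $\G$ is a Polish group and $d$ is a compatible left-invariant metric on $\G$. Put
$$
\norm g=d(g,1),\qquad \rho(g,h)=d(g^{-1},h^{-1}).
$$
Then $\norm{g^{-1}}=\norm g$ and $\norm{gh}\leq\norm g+\norm h$, and
$$
d(g,h)=\norm{g^{-1}h},\qquad \rho(g,h)=\norm{gh^{-1}}.
$$
The metric $\rho$ is right-invariant, and $d+\rho$ is complete~\cite[Corollary 1.2.2]{BK}. Any two compatible left-invariant metrics are uniformly equivalent, so nothing below depends on the choice of $d$. In particular, $\G$ is CLI if and only if $d$ is complete, if and only if $\rho$ is complete.

An \emph{analytic group} is a metrizable group that is a continuous image of $\Baire$. Its completion in the two-sided uniformity is a Polish group, so we treat analytic groups as analytic subgroups of $\G$.

\begin{defn}
A metric space $X$ is \emph{$\sigma$-bounded} if it is a countable union of totally bounded sets. It is \emph{$o$-bounded} if for every sequence $\seq{\eps_n}$ of positive numbers there is a cover $\seq{E_n}$ of $X$ in which each $E_n$ is a finite union of sets of diameter at most $\eps_n$.
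\end{defn}

Both properties pass to subsets, and the first implies the second. For groups they agree with the notions from the introduction.

\begin{lem}\label{sigma}
A $\sigma$-bounded subgroup $H$ of $\G$ is contained in a $\sigma$-compact set. The group $\G$ is $\sigma$-bounded if and only if it is locally compact.
\end{lem}
\begin{proof}
Let $H=\bigcup_nT_n$ with $T_n$ totally bounded. The sets $T_n\cap T_m^{-1}$ cover $H$. They are totally bounded for $d+\rho$, so their closures are compact. By the Baire category theorem, $\G$ is $\sigma$-compact exactly when it is locally compact.
\end{proof}

We will need two standard facts about conjugation.

\begin{lem}\label{conj}
For every $g\in\G$ and $\tau>0$ there is $\eps>0$ such that $\norm{bvb^{-1}}<\tau$ whenever $\rho(b,g)<\tau/3$ and $\norm v<\eps$.
\end{lem}
\begin{proof}
Choose $\eps$ so that $\norm v<\eps$ implies $\norm{gvg^{-1}}<\tau/3$. If $b=ug$ with $\norm u<\tau/3$, then $bvb^{-1}=u(gvg^{-1})u^{-1}$ has norm less than $\tau$.
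\end{proof}

\begin{lem}\label{prod}
Let $K,L\subseteq\G$ be $\rho$-totally bounded.
\begin{enum}
\item For every $\tau>0$ there is $\eps>0$ such that $\norm{bvb^{-1}}<\tau$ whenever $b\in K$ and $\norm v<\eps$.
\item The set $KL$ is $\rho$-totally bounded.
\end{enum}
\end{lem}
\begin{proof}
For (i), cover $K$ by finitely many open $\rho$-balls of radius $\tau/3$ and apply Lemma~\ref{conj} to their centers. For (ii), note that
$$
\rho(b_1c_1,b_2c_2)\leq\norm{b_1(c_1c_2^{-1})b_1^{-1}}+\rho(b_1,b_2).
$$
By (i), multiplication is therefore $\rho$-uniformly continuous on $K\times L$.
\end{proof}

\section{Uniform copies of the Baire space}\label{sec:copy}

In a CLI group one obtains a copy of $\Baire$ from infinite products $s_0s_1s_2\cdots$, where $s_n$ ranges over a small infinite separated set $S_n$; cf.~\cite{HWZ}. In a general Polish group the partial products are $d$-Cauchy but may diverge. If the $S_n$ are compact, convergence can be secured by choosing each of them small enough with respect to its predecessors, a device familiar from the theory of Haar null and Haar meager sets~\cite{DRVV}. An infinite separated set is never compact. However, $\rho$-total boundedness is all that the device requires, and the failure of completeness supplies separated sets with this property.

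\begin{lem}\label{key}
If $\G$ is not CLI, then for every $\delta>0$ the set $\{g:\norm g<\delta\}$ contains an infinite separated set that is $\rho$-totally bounded.
\end{lem}
\begin{proof}
Let $\seq{h_k}$ be a divergent $d$-Cauchy sequence. It has no convergent subsequence. Choose $N$ such that $d(h_k,h_N)<\delta$ for $k\geq N$, and put $g_k=h_k^{-1}h_N$ for these $k$. Then $\norm{g_k}<\delta$, and $\seq{g_k}$ has no convergent subsequence either.

Since $\rho(g_k,g_l)=d(h_k,h_l)$, the sequence $\seq{g_k}$ is $\rho$-Cauchy, and its range is $\rho$-totally bounded. As $d+\rho$ is complete, no subsequence of $\seq{g_k}$ is $d$-Cauchy. So the range is not $d$-totally bounded, and it contains an infinite separated set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We recursively choose numbers $\delta_n,r_n>0$ and sets $S_n$, starting with $\delta_0=1$. Given $\delta_n$, choose $r_n$ and an infinite $r_n$-separated set
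$$
S_n\subseteq\{g:\norm g<\delta_n\}.
$$
If $\G$ is CLI, this is possible because a totally bounded neighborhood of $1$ would have compact closure. If $\G$ is not CLI, use Lemma~\ref{key} and take $S_n$ to be $\rho$-totally bounded. Next choose
\begin{equation}\label{e1}
0<\delta_{n+1}\leq\min\{\delta_n/2,\ r_n/8\}.
\end{equation}
If $\G$ is not CLI, then $S_0S_1\cdots S_n$ is $\rho$-totally bounded by Lemma~\ref{prod}(ii). In that case Lemma~\ref{prod}(i) allows us to require also that
\begin{equation}\label{e2}
\norm{pvp^{-1}}<2^{-n}\quad\text{whenever $p\in S_0S_1\cdots S_n$ and $\norm v<\delta_{n+1}$.}
\end{equation}

Enumerate $S_n=\{s_{n,i}:i\in\omega\}$ without repetitions. For $x\in\Baire$ let
$$
p_n(x)=s_{0,x(0)}\,s_{1,x(1)}\cdots s_{n,x(n)}.
$$
We have $d(p_n(x),p_{n+1}(x))<\delta_{n+1}$, so $\seq{p_n(x)}$ is $d$-Cauchy. If $\G$ is not CLI, then \eqref{e2} gives $\rho(p_n(x),p_{n+1}(x))<2^{-n}$, so the sequence is $\rho$-Cauchy as well. In both cases it converges to some $\varphi(x)\in\G$, and $d(\varphi(x),p_n(x))\leq2\delta_{n+1}$.

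Suppose that $x$ and $y$ first differ at $n$. By left invariance,
$$
r_n\leq d(p_n(x),p_n(y))=d(s_{n,x(n)},s_{n,y(n)})\leq2\delta_n.
$$
Together with \eqref{e1} this yields
$$
r_n/2\leq d(\varphi(x),\varphi(y))\leq4\delta_n.
$$
Since $\delta_n\to0$, the range of $\varphi$ is a uniform copy of $\Baire$.

If $\G$ is not CLI, then $\rho(\varphi(x),p_n(x))\leq2^{1-n}$ for all $x$ and $n$. The range of $\varphi$ thus lies within $\rho$-distance $2^{1-n}$ of the $\rho$-totally bounded set $S_0\cdots S_n$ for every $n$, and so it is $\rho$-totally bounded. If $\G$ is CLI, then every $\rho$-totally bounded set has compact closure. It is therefore $d$-totally bounded and cannot be a uniform copy of $\Baire$.
\end{proof}

\section{Relays}\label{sec:relay}

In a uniform copy of $\Baire$ the scales of all splittings are fixed in advance. For our applications it is enough to know each scale one step ahead. The following notion is a metric version of the uniform trees of Spinas~\cite{Sp}; see also Brendle, Hjorth and Spinas~\cite{BHS}.

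\begin{defn}
A \emph{relay} in a metric space $X$ is a system of sets $C_s\subseteq X$ and numbers $r_s>0$, indexed by $s\in\omega^{<\omega}$, such that
\begin{enumerate}[\rm(R1)]
\item $C_{s\cat i}\subseteq C_s$, and $\bigcap_mC_{x\rest m}\neq\emptyset$ for every $x\in\Baire$;
\item $C_{s\cat i}$ and $C_{s\cat j}$ are $r_s$ apart whenever $i\neq j$;
\item $r_{s\cat i}$ does not depend on $i$.
\end{enumerate}
\end{defn}

Every uniform copy of $\Baire$ contains a relay, formed by the images of the basic clopen sets.

Given a relay, fix a point $w_x\in\bigcap_mC_{x\rest m}$ for each $x\in\Baire$. By (R3) we can recursively choose natural numbers $k_s$ such that $2^{-k_s}<r_s$, and such that $k_{s\cat i}$ is greater than $k_s$ and independent of $i$. Let $I_s$ be the interval of integers $[k_s,k_{s\cat0})$. Then:
\begin{enumerate}[\rm(a)]
\item for every $x\in\Baire$, the intervals $I_{x\rest m}$, $m\in\omega$, partition $[k_\emptyset,\infty)$;
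\item if $n\in I_s$, then a set of diameter at most $2^{-n}$ meets $C_{s\cat i}$ for at most one $i$.
\end{enumerate}

\begin{prop}\label{relay}
A metric space that contains a relay is not $o$-bounded.
\end{prop}
\begin{proof}
For $n\geq k_\emptyset$ let $E_n$ be a finite union of sets of diameter at most $2^{-n}$. By (b), for each $s$ there is $i$ such that $C_{s\cat i}$ misses $\bigcup_{n\in I_s}E_n$. Following these choices from the root gives a branch $x$. By (a), the point $w_x$ lies in no $E_n$.
\end{proof}

\section{Products of analytic sets}\label{sec:analytic}

In view of Proposition~\ref{relay}, the following theorem implies Theorem~\ref{B}.

\begin{thm}\label{main}
If $A\subseteq\G$ is analytic and not $\sigma$-bounded, then $AA^{-1}A$ contains a relay.
\end{thm}

The idea is to let the two factors of a product $ab$ split in turns. A splitting of $b$ is visible in $ab$ at the same scale, by left invariance. A splitting of $a$ is conjugated by $b$, and it may become visible only at a scale that depends on $b$. We first isolate a condition that rules this out.

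\subsection*{Transparent pairs}
Call a sequence \emph{$\eps$-spread} if each of its subsequences has diameter at least $\eps$. An $\eps$-separated sequence is $\eps$-spread. Conversely, by Ramsey's theorem, every subsequence of an $\eps$-spread sequence has an $\eps/2$-separated subsequence.

\begin{defn}
Let $X,Y$ be nonempty Polish spaces and let $\alpha:X\to\G$ and $\beta:Y\to\G$ be continuous. The pair $(\alpha,\beta)$ is \emph{transparent} if for every nonempty open $Q\subseteq Y$ there is $\delta(Q)>0$ with the following property. For every nonempty open $P\subseteq X$ there are $\eps>0$ and sequences $\seq{a_l}$ in $\alpha(P)$ and $\seq{b_i}$ in $\beta(Q)$ such that
\begin{enum}
\item $\seq{b_i}$ is $\delta(Q)$-separated;
\item for every $i$, the sequence $\seq{a_lb_i:l\in\omega}$ is $\eps$-spread.
\end{enum}
\end{defn}

\begin{lem}\label{transp}
If $(\alpha,\beta)$ is transparent, then $\alpha(X)\beta(Y)$ contains a relay.
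\end{lem}
\begin{proof}
Fix complete metrics on $X$ and $Y$. Some nodes $s$, called \emph{principal}, will be assigned a pair $(P,Q)$ of nonempty open sets $P\subseteq X$, $Q\subseteq Y$. For such a node we set
$$
C_s=\alpha(P)\beta(Q),\qquad r_s=\delta(Q)/8.
$$
The root is principal and is assigned $(X,Y)$. We describe how to continue from a principal node $s$ with pair $(P,Q)$.

Write $\delta=\delta(Q)$, and let $\eps$, $\seq{a_l}$, $\seq{b_i}$ be given by transparency. By Ramsey's theorem there are infinite sets $L_0\supseteq L_1\supseteq\cdots$ such that, for each $i$, the sequence $\seq{a_lb_i:l\in L_i}$ is $\eps/2$-separated and, in addition, is either $\delta/4$-separated or of diameter at most $\delta/4$.

We thicken the points $a_lb_i$. Let $\theta=\min\{\delta,\eps\}/16$. By continuity, choose nonempty open sets $Q_i\subseteq Q$ and $P_{i,l}\subseteq P$ such that
$$
d(b,b_i)<\theta/2\ \text{ for }b\in\beta(Q_i),\qquad
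d(ab_i,a_lb_i)<\theta/2\ \text{ for }a\in\alpha(P_{i,l}).
$$
Take them of diameter at most $2^{-\abs s}$ and with closures contained in $Q$ and $P$, respectively. Since $d(ab,ab_i)=d(b,b_i)$, every point of
$$
W_{i,l}=\alpha(P_{i,l})\beta(Q_i)
$$
is within $\theta$ of $a_lb_i$. Note that $Q_i$ does not depend on $l$. There are now two possibilities.

\smallskip
\emph{Suppose that $\seq{a_lb_i:l\in L_i}$ is $\delta/4$-separated for some $i$.} Fix such an $i$. The sets $W_{i,l}$, $l\in L_i$, are pairwise $\delta/8$ apart. Make the immediate successors of $s$ principal and assign to them, bijectively, the pairs $(P_{i,l},Q_i)$, $l\in L_i$. Then (R2) holds at $s$. So does (R3), because all the successors receive the number $\delta(Q_i)/8$.

\smallskip
\emph{Suppose that there is no such $i$.} Then every set $D_i=\{a_lb_i:l\in L_i\}$ has diameter at most $\delta/4$. If $i<j$ and $l\in L_j$, then $a_lb_i\in D_i$, $a_lb_j\in D_j$ and
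$$
d(a_lb_i,a_lb_j)=d(b_i,b_j)\geq\delta.
$$
Hence $D_i$ and $D_j$ are $\delta/2$ apart. This time we add two levels. The nodes $s\cat i$ are not principal, and we set
$$
C_{s\cat i}=\bigcup_{l\in L_i}W_{i,l},\qquad r_{s\cat i}=\eps/4.
$$
The immediate successors of $s\cat i$ are principal and are assigned, bijectively, the pairs $(P_{i,l},Q_i)$, $l\in L_i$. The sets $C_{s\cat i}$ are pairwise $\delta/2-2\theta\geq\delta/8$ apart. For fixed $i$, the sets $W_{i,l}$, $l\in L_i$, are pairwise $\eps/2-2\theta\geq\eps/4$ apart. Thus (R2) holds at $s$ and at each $s\cat i$. Condition (R3) holds at $s$ because $\eps$ does not depend on $i$, and at $s\cat i$ because $Q_i$ does not depend on $l$.

\smallskip
It remains to check (R1). The inclusions are clear. Every branch passes through infinitely many principal nodes, and by completeness the open sets assigned to them shrink to points $u\in X$ and $v\in Y$. The product $\alpha(u)\beta(v)$ belongs to every $C_s$ along the branch.
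\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
Let $\pi:\Baire\to A$ be a continuous surjection. We begin with the kernel argument familiar from Kechris's work on $\sigma$-bounded sets~\cite{Ke}. Remove from $\Baire$ all open sets whose images under $\pi$ are $\sigma$-bounded, and let $Z$ be the closed set that remains. The image of the removed part is $\sigma$-bounded, so $Z\neq\emptyset$. For the same reason, no nonempty relatively open subset of $Z$ has a totally bounded image. Hence
\begin{equation}\label{e3}
\text{$\pi(Q)$ contains a separated sequence for every nonempty open $Q\subseteq Z$.}
\end{equation}
Here and below, open means open in $Z$. Consider the following statement.
\begin{enumerate}
\item[$(*)$] There are nonempty open $Q_1,Q_2\subseteq Z$ such that for every separated sequence $\seq{y_j}$ in $\pi(Q_2)$ there is $\eps>0$ for which $\seq{y_j^{-1}x:j\in\omega}$ is $\eps$-spread for all $x\in\pi(Q_1)$.
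\end{enumerate}

\smallskip
\emph{Case 1: $(*)$ holds.} Let $X=Q_2$ and $Y=Q_1$, and put $\alpha(u)=\pi(u)^{-1}$ and $\beta(v)=\pi(v)$. Given a nonempty open $Q\subseteq Y$, use \eqref{e3} to choose $\delta(Q)$ and a $\delta(Q)$-separated sequence $\seq{b_i}$ in $\pi(Q)$. Given a nonempty open $P\subseteq X$, choose a separated sequence $\seq{y_l}$ in $\pi(P)$ and put $a_l=y_l^{-1}$. By $(*)$ there is a single $\eps$ such that $\seq{a_lb_i:l\in\omega}$ is $\eps$-spread for all $i$.

So $(\alpha,\beta)$ is transparent, and $A^{-1}A$ contains a relay by Lemma~\ref{transp}. Left translation by any element of $A$ moves this relay isometrically into $AA^{-1}A$.

\smallskip
\emph{Case 2: $(*)$ fails.} Let $X=Z$ and $Y=Z\times Z$, and put
$$
\alpha(u)=\pi(u),\qquad\beta(v_1,v_2)=\pi(v_1)^{-1}\pi(v_2).
$$
Let $Q\subseteq Y$ be nonempty and open, and choose nonempty open $Q_1,Q_2$ with $Q_1\times Q_2\subseteq Q$. As $(*)$ fails, there is a separated sequence $\seq{y_j}$ in $\pi(Q_2)$ such that
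\begin{equation}\label{e4}
\forall\gamma>0\ \exists x\in\pi(Q_1)\quad
\seq{y_j^{-1}x}\text{ has a subsequence of diameter less than }\gamma.
\end{equation}
Let $\delta(Q)>0$ be such that $\seq{y_j}$ is $\delta(Q)$-separated.

Now let $P\subseteq X$ be nonempty and open. By \eqref{e3} there are $\tau>0$ and a $\tau$-separated sequence $\seq{a_l}$ in $\pi(P)$. Apply \eqref{e4} with $\gamma=\tau/3$ to obtain $x$ and indices $j_0<j_1<\cdots$, and put
$$
b_i=x^{-1}y_{j_i}\in\beta(Q).
$$
By left invariance, $\seq{b_i}$ is $\delta(Q)$-separated. On the other hand,
$$
\rho(b_i,b_0)=d(y_{j_i}^{-1}x,\,y_{j_0}^{-1}x)<\tau/3\quad\text{for all }i.
$$
Let $\eps$ be given by Lemma~\ref{conj} for $g=b_0$ and $\tau$. For $l\neq m$ and any $i$, the element $v=b_i^{-1}a_l^{-1}a_mb_i$ satisfies
$$
\norm{b_ivb_i^{-1}}=d(a_l,a_m)\geq\tau.
$$
Therefore $d(a_lb_i,a_mb_i)=\norm v\geq\eps$. Thus $\seq{a_lb_i:l\in\omega}$ is $\eps$-separated for every $i$, and $(\alpha,\beta)$ is transparent. By Lemma~\ref{transp}, the set $\alpha(X)\beta(Y)\subseteq AA^{-1}A$ contains a relay.
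\qed

\section{Consequences and examples}\label{sec:conseq}

\subsection*{$o$-bounded groups}

\begin{proof}[Proof of Theorem~\ref{C}]
Every $\sigma$-bounded group is $o$-bounded. If $H$ is an $o$-bounded analytic group, then $HH^{-1}H=H$, so $H$ is $\sigma$-bounded by Theorem~\ref{B}. The statement about Polish groups follows from Lemma~\ref{sigma}.
\end{proof}

Under the Continuum Hypothesis, the square of an $o$-bounded group need not be $o$-bounded~\cite{MST}. By a result of Hern\'andez~\cite{He}, the product of a $\sigma$-bounded group and an $o$-bounded group is $o$-bounded. So Theorem~\ref{C} shows that no analytic group, abelian or not, can take part in such an example.

\begin{coro}
The product of an $o$-bounded analytic group and an arbitrary $o$-bounded group is $o$-bounded.
\end{coro}

\subsection*{Two factors do not suffice}

\begin{prop}\label{two}
There is an analytic set $A=A^{-1}$ in the infinite symmetric group such that $AA$ is $o$-bounded and $A$ is not $\sigma$-bounded.
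\end{prop}
\begin{proof}
We use permutations of the countable set
$$
\Omega=\omega\sqcup\{(m,n,a)\in\omega^3:m\leq a<n\}.
$$
Let $\Omega_k$ be the finite set consisting of the numbers $a<k$ and the triples $(m,n,a)\in\Omega$ with $n\leq k$. For a partition $\mathcal I$ of $\omega$ into finite intervals, let $g_{\mathcal I}$ be the involution that exchanges $a$ and $(m,n,a)$ whenever $a\in[m,n)\in\mathcal I$, and fixes all other points. Let $A$ be the set of all $g_{\mathcal I}$. It is symmetric, and it is analytic because $g_{\mathcal I}$ depends continuously on $\mathcal I$.

Let $T_0,T_1,\dots$ be totally bounded sets. Each set $\{g(t):g\in T_j\}$, $t\in\Omega$, is finite. We can therefore choose $0=m_0<m_1<\cdots$ so that no member of $T_j$ maps $m_j$ to $(m_j,m_{j+1},m_j)$. The involution given by the intervals $[m_j,m_{j+1})$ lies in no $T_j$. So $A$ is not $\sigma$-bounded.

Now let $g=g_{\mathcal I}$ and $h=g_{\mathcal J}$. Infinitely many intervals $[m,n)\in\mathcal J$ contain the left endpoint $e$ of an interval of $\mathcal I$. We claim that for each of them
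\begin{equation}\label{e5}
gh(\Omega_{n-1})\subseteq\Omega_n.
\end{equation}
Indeed, if $t\in\Omega_{n-1}$, then $h(t)$ is either a triple in $\Omega_n$ or a number less than $m$. The permutation $g$ maps triples in $\Omega_n$ into $\Omega_n$, and it maps numbers less than $m\leq e$ into $\Omega_e\subseteq\Omega_n$.

Given $\seq{\eps_j}$, choose $k_0<k_1<\cdots$ so that the pointwise stabilizer of $\Omega_{k_j}$ has diameter at most $\eps_j$. The set $E_j=\{w:w(\Omega_{k_j})\subseteq\Omega_{k_{j+1}}\}$ is a finite union of left cosets of this stabilizer. If $n$ satisfies \eqref{e5} and $k_j\leq n-1<k_{j+1}$, then $gh\in E_j$. Hence $\seq{E_j}$ covers $AA$.
\end{proof}

\subsection*{Analytic groups without uniform copies}

\begin{prop}\label{nocopy}
There is an $F_\sigma$ subgroup of $\Z^\omega$ that is not $\sigma$-bounded and contains no uniform copy of $\Baire$.
\end{prop}
\begin{proof}
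For $k\geq1$ let
$$
H_k=\bigl\{z\in\Z^\omega:\forall N\ \ \abs{\{n<N:\abs{z(n)}>kN\}}\leq k\bigr\}.
$$
These sets are closed and symmetric, and $H_k+H_l\subseteq H_{k+l}$. So $H=\bigcup_kH_k$ is an $F_\sigma$ subgroup. Suppose that $z$ is supported on $n_0<n_1<\cdots$ and $\abs{z(n_j)}\leq n_{j+1}$ for all $j$. Then $z\in H_1$. Such a $z$ can exceed any prescribed function infinitely often, so $H$ is not $\sigma$-bounded.

Suppose that $\varphi:\Baire\to H$ is a uniform embedding. By the Baire category theorem, after restricting $\varphi$ to a basic clopen set we may assume that its range lies in one $H_k$. Choose alternately numbers
$$
0=l_0<l_1<\dots<l_{k+1}=N,\qquad 0=m_0<m_1<\dots<m_{k+1}
$$
such that $\varphi(x)\rest l_{i+1}$ determines $x(m_i)$, and $x\rest m_{i+1}$ determines $\varphi(x)\rest l_{i+1}$.

Let $i\leq k$ and $t\in\omega^{m_i}$. The sequences $\varphi(x)$ with $x\supseteq t$ agree below $l_i$ and have infinitely many different restrictions to $l_{i+1}$. So $t$ has an extension of length $m_{i+1}$ that forces some coordinate of $\varphi(x)$ in $[l_i,l_{i+1})$ to have absolute value greater than $kN$. Doing this for $i=0,\dots,k$ produces $x$ with $\varphi(x)\notin H_k$, a contradiction.
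\end{proof}

\section{Uniformity number of strong measure zero sets}\label{sec:non}

A metric space has \emph{strong measure zero} if for every sequence $\seq{\eps_n}$ of positive numbers it has a cover $\seq{E_n}$ with each $E_n$ of diameter at most $\eps_n$. It has \emph{sharp measure zero}~\cite{Zi} if the cover can always be chosen so that, for some partition $\seq{J_j}$ of $\omega$ into finite intervals, every point belongs to $\bigcup_{n\in J_j}E_n$ for all but finitely many $j$. The corresponding families of subsets of a space $X$ are denoted by $\smz(X)$ and $\ssmz(X)$. Both are $\sigma$-ideals and are preserved by uniformly continuous maps; for $\ssmz$ see~\cite[Proposition 2.2]{Zi}. Taking $\eps_n=2^{-n}$ shows that sets of sharp measure zero are $\sigma$-bounded.

As usual, $\non\mathcal J$ is the least cardinality of a set not in the ideal $\mathcal J$, $\MM$ is the meager ideal and $\mathfrak b$ is the bounding number. We use two classical facts~\cite[2.2.9 and 2.4.1]{BJ}:
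\begin{itemize}
\item $\add\MM=\min\{\mathfrak b,\cov\MM\}$;
\item $\cov\MM$ is the least cardinality of a family $F\subseteq\Baire$ such that for every $g\in\Baire$ some $f\in F$ satisfies $f(n)\neq g(n)$ for all but finitely many $n$.
\end{itemize}
By closing $F$ under finite changes we may demand $f(n)\neq g(n)$ for all $n$.

\begin{prop}\label{nonrelay}
If a separable metric space $X$ contains a relay, then $\non\smz(X)=\cov\MM$ and $\non\ssmz(X)=\add\MM$.
\end{prop}
\begin{proof}
The lower bounds are standard and hold in every separable space. Let $Y\subseteq X$ with $\abs Y<\cov\MM$, let $\{q_k\}$ be dense, and let $\seq{\eps_n}$ be given. For $y\in Y$ choose $f_y\in\Baire$ with $d(y,q_{f_y(n)})<\eps_n/2$ for all $n$. Some $g$ agrees with each $f_y$ infinitely often, so the balls with centers $q_{g(n)}$ and radii $\eps_n/2$ cover $Y$. If also $\abs Y<\mathfrak b$, there is a partition of $\omega$ into finite intervals such that each $f_y$ agrees with $g$ somewhere in almost every interval. Then the cover witnesses sharp measure zero.

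For the upper bounds we use the notation of Section~\ref{sec:relay}. Let $D=\{(s,n):s\in\omega^{<\omega},\ n\in I_s\}$. Choose $F\subseteq\omega^D$ of cardinality $\cov\MM$ such that each $g\in\omega^D$ differs everywhere from some member of $F$. Fix bijections $c_s:\omega\to\omega^{I_s}$. For $f\in F$ define $x_f\in\Baire$ recursively by requiring, for $s=x_f\rest m$, that
$$
c_s(x_f(m))(n)=f(s,n)\quad\text{for all }n\in I_s.
$$
We show that $\{w_{x_f}:f\in F\}$ does not have strong measure zero.

For $n\geq k_\emptyset$ let $E_n$ be a set of diameter at most $2^{-n}$. For $(s,n)\in D$ put $g(s,n)=c_s(i)(n)$ if $E_n$ meets $C_{s\cat i}$, and $g(s,n)=0$ if there is no such $i$. This is well defined by (b). Let $f\in F$ differ from $g$ everywhere. Then $C_{x_f\rest(m+1)}$ misses $E_n$ for all $m$ and all $n\in I_{x_f\rest m}$. By (a), the point $w_{x_f}$ lies in no $E_n$. Hence
$$
\non\ssmz(X)\leq\non\smz(X)\leq\cov\MM.
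$$

Finally, if $T$ is totally bounded, then by (R2) the tree $\{s:C_s\cap T\neq\emptyset\}$ is finitely branching, so $\{x:w_x\in T\}$ is bounded in $\Baire$. Thus if $B\subseteq\Baire$ is a family of cardinality $\mathfrak b$ that is unbounded under eventual domination, then $\{w_x:x\in B\}$ is not $\sigma$-bounded. It follows that $\non\ssmz(X)\leq\min\{\mathfrak b,\cov\MM\}=\add\MM$.
\end{proof}

The next theorem contains Theorem~\ref{D}. Its assertions about $\smz$ were known for CLI Polish groups~\cite{HWZ,HZ}, and those about $\ssmz$ for Polish groups with a two-sided invariant metric~\cite[Theorem 7.1]{Zi}. Part (i) is proved as in those papers.

\begin{thm}\label{non}
Let $H$ be an uncountable analytic group.
\begin{enum}
\item If $H$ is $\sigma$-bounded, then $\non\smz(H)=\non\smz(\Cantor)$ and $\non\ssmz(H)=\non\ssmz(\Cantor)$.
\item Otherwise, $\non\smz(H)=\cov\MM$ and $\non\ssmz(H)=\add\MM$.
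\end{enum}
\end{thm}
\begin{proof}
(i) The group $H$ contains a Cantor set, which is uniformly homeomorphic to $\Cantor$. This gives the inequalities $\leq$. Conversely, let $Y\subseteq H$ lie outside one of the two ideals. By Lemma~\ref{sigma} and $\sigma$-additivity we may assume that $Y$ is contained in a compact set $K\subseteq\G$. Take a continuous map of $\Cantor$ onto $K$ and choose one preimage of each point of $Y$. The map is uniformly continuous, so the chosen set lies outside the corresponding ideal on $\Cantor$.

(ii) By Theorem~\ref{main}, $H=HH^{-1}H$ contains a relay. Apply Proposition~\ref{nonrelay}.
\end{proof}

\begin{rem}
It is consistent that $\cov\MM<\non\smz(\Cantor)$~\cite{GJS}. Under this inequality, every Polish group that is not CLI contains a set that has strong measure zero for $\rho$ but not for $d$. Indeed, the copy of $\Baire$ from Theorem~\ref{A} has a subset of cardinality $\cov\MM$ that does not have strong measure zero for $d$. The $\rho$-completion of the copy is compact, so the argument for (i) shows that this subset has strong measure zero for $\rho$.
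\end{rem}

\section{Questions}

\subsection*{The two-sided uniformity}
When $\G$ is not CLI, the map $\varphi$ of Section~\ref{sec:copy} is also $\rho$-uniformly continuous. Its range is then a uniform copy of $\Baire$ for the metric $d+\rho$. The same is true when $d$ is two-sided invariant. Our argument does not cover the remaining groups.

\begin{question}
Does every CLI Polish group that is not locally compact contain a uniform copy of $\Baire$ with respect to $d+\rho$?
\end{question}

\subsection*{Other cardinal invariants}
By Theorem~\ref{non}, the uniformity number of $\smz(\G)$ is the same for all Polish groups that are not locally compact.

\begin{question}
If $\G$ is not locally compact, does $\smz(\G)$ have the same additivity and cofinality as $\smz(\Baire)$?
\end{question}

\end{document}
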